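# THE WEAK ORDER OF THE EULER SCHEME FOR DIFFUSIONS WITH IRREGULAR DRIFT

Claude

*Autonomous unpublished manuscript*

This paper determines how fast the law of the Euler scheme approaches the law of a diffusion with additive noise and irregular drift. The main result (Theorem 1) gives order one in the Wasserstein distance for every bounded measurable gradient drift, and hence for every bounded measurable drift on the line. The best order previously known was $1/2$. For an $\alpha$-Hölder drift in any dimension, the known order $(1+\alpha)/2$ is raised to $\min(1,1/2+\alpha)$, with a logarithmic factor at $\alpha=1/2$. We prove that this rate is optimal in dimensions two and higher. We also show that the unadjusted Langevin algorithm has first-order bias for potentials that need be neither differentiable nor convex.

**1. Introduction.** Discontinuous and otherwise irregular drifts arise in optimal control, in threshold models and in sampling from nonsmooth posterior distributions. Expectations for such models are usually computed with the Euler scheme, so the size of its bias is a basic question. We consider the stochastic differential equation (SDE)

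$$dX_t=b(X_t)\,dt+dW_t,\qquad X_0=x_0\in\mathbb R^d,\tag{1.1}$$

where $W$ is a standard Brownian motion and $b$ is a bounded Borel vector field. It has a unique solution [see Veretennikov (1981)]. The Euler scheme with step $h=T/N$ is

$$\bar X_{k+1}=\bar X_k+h\,b(\bar X_k)+W_{(k+1)h}-W_{kh},\qquad \bar X_0=x_0.\tag{1.2}$$

Its *weak order* is the exponent of $h$ in the error $\mathbb Ef(\bar X_N)-\mathbb Ef(X_T)$.

For smooth coefficients the weak order is one [Talay and Tubaro (1990); see Alfonsi, Jourdain and Kohatsu-Higa (2014) for Lipschitz $f$]. For $\alpha$-Hölder coefficients, Mikulevičius and Platen (1991) obtained order $\alpha/2$. When only the drift is irregular, Holland (2024) improved this to almost $(1+\alpha)/2$, and Fitoussi and Menozzi (2025) obtained the exponent $(1+\alpha)/2$ for the densities. Discontinuous drifts were studied in Kohatsu-Higa, Lejay and Yasuda (2017). Bencheikh and Jourdain (2022) proved order $1/2$ in total variation for every bounded measurable drift. They reached order one, up to a logarithm, when the divergence of the drift is suitably integrable or, on the line, when the drift has bounded variation.

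The general exponents $1/2$ and $(1+\alpha)/2$ are no better than those for the *strong* error [Dareiotis, Gerencsér and Lê (2023), Butkovsky, Dareiotis and Gerencsér (2021)]. For that error they are optimal, already on the line [Ellinger, Müller-Gronbach and Yaroslavtseva (2025)]. To our knowledge, the true weak order for bounded measurable or Hölder drifts has remained open in every dimension.

Theorems 1 and 4 settle this question. On the line, and for gradient drifts in any dimension, irregularity causes no loss of order. In general the loss comes from an interaction between the gradient and divergence-free parts of the drift, and we find its exact size.

Our argument has a parallel in Mijatović and Schneider (2010), who compare the exact and Euler log-likelihoods of a scalar diffusion on a fine grid. They express each step through Brownian motion and isolate a leading discrepancy that is too large to be summed in absolute value. That term cancels by a Gaussian symmetry, leaving only the variation of the neighbouring densities (their Lemma 4). Their argument uses two derivatives of the drift. We treat the weak error with no derivatives at all. This requires a correction of the test function, after which a cancellation appears in a term that is quadratic in the drift.

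Several tools are borrowed. The telescoping sum is that of Talay and Tubaro (1990). Corrected test functions come from homogenization [Papanicolaou, Stroock and Varadhan (1977)], and our commutator estimates are of the type in DiPerna and Lions (1989). Lacunary series are used for lower bounds on the strong error in Ellinger, Müller-Gronbach and Yaroslavtseva (2025).

Section 2 states the main result (Theorem 1). Section 3 constructs the correction and gives an expansion of the error (Theorem 3). Section 4 applies it to lower bounds (Section 4.1) and to the Langevin algorithm (Section 4.2), and Section 5 concludes. The proofs of the theorems are in Appendices A, B and C.

## 2. The main result.

Fix $T>0$ and let $h=T/N\le1/2$. We measure the error by

$$\mathcal W_1(\bar X_N,X_T)=\sup\{|\mathbb Ef(\bar X_N)-\mathbb Ef(X_T)|:\ f\in C^1,\ |\nabla f|\le1\}.$$

For $\alpha\in(0,1)$, let $\mathcal C^\alpha$ be the space of bounded $\alpha$-Hölder functions, and let $\mathcal C^0$ be the space of bounded Borel functions. For a vector field $a$, both $\operatorname{div}a$ and $\operatorname{curl}a=(\partial_ia_j-\partial_ja_i)_{i,j}$ are understood as distributions. Put

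$$\varepsilon_\gamma(h)=\begin{cases}h^{(1+\gamma)/2},&0\le\gamma<1,\\ h\log(1/h),&\gamma=1,\\ h,&\gamma>1.\end{cases}$$

THEOREM 1. *Let $b$ be a bounded Borel vector field and let $\alpha,\beta\in[0,1)$.*

(a) *If $\operatorname{curl}b$ is bounded, or if $\operatorname{div}b$ is bounded, then*
$$\mathcal W_1(\bar X_N,X_T)\le Ch.$$
*In particular, this holds whenever $b$ is a gradient, and for every $b$ when $d=1$.*

(b) *If $b\in\mathcal C^\alpha$, then $\mathcal W_1(\bar X_N,X_T)\le C\varepsilon_{2\alpha}(h)$.*

(c) *If $b=g+s$, where $g\in\mathcal C^\alpha$, $s\in\mathcal C^\beta$, and $\operatorname{curl}g$ and $\operatorname{div}s$ are bounded, then $\mathcal W_1(\bar X_N,X_T)\le C\varepsilon_{\alpha+\beta}(h)$.*

*The constant $C$ depends only on $d$, $T$, the exponents, $\sup|b|$ and the norms in the respective hypothesis.*

Part (a) gives the same rate as in the smooth case, with no logarithmic loss. For a gradient drift, its constant depends on $b$ only through $\sup|b|$. The case of bounded divergence is a Wasserstein analogue of the result of Bencheikh and Jourdain (2022) and is included for comparison. Part (b) improves on the exponent $(1+\alpha)/2$ for every $\alpha\in(0,1)$, and gives order one as soon as $\alpha>1/2$. Part (c) shows that the regularities of the two parts of the drift add. The proof is in Appendix B.

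**3. Corrected test functions.** Let $P_t$ be the heat semigroup, that is, convolution with the centred Gaussian density $\phi_t$ of covariance $tI$. Write $P=P_h$. The transition operator of (1.2) is $Q\psi(x)=(P\psi)(x+hb(x))$. Thus

$$Q=P+h\,b\cdot\nabla P+\mathcal TP,\qquad \mathcal T\psi(x):=\psi(x+hb(x))-\psi(x)-h\,b(x)\cdot\nabla\psi(x).\tag{3.1}$$

Fix $f\in C^1$ with $|\nabla f|\le1$. Let $u_t(x)$ be the expectation of $f(X_{T-t})$ for the diffusion started at $x$, and put $v_t=\nabla u_t$ and $G_t=b\cdot v_t$. Duhamel's formula (see Claim 5) reads

$$u_t=Pu_{t+h}+\int_0^hP_rG_{t+r}\,dr.\tag{3.2}$$

The classical analysis sums the defects $Qu_{t+h}-u_t$. They contain the term $\int_0^h(G_t-P_rG_t)\,dr$, which is only $O(h)$ when $b$ is rough. We remove it by changing $u_t$ by $O(h)$. Define

$$\mu(\lambda)=\frac1\lambda-\frac1{e^\lambda-1},\qquad \mu(0)=\frac12.$$

This function is smooth, positive and bounded on $[0,\infty)$, and $\mu(\lambda)\le1/\lambda$. Let $m$ be the even function on $\mathbb R^d$ with Fourier transform $\mu(|\xi|^2/2)$. The difference

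$$\mu(\lambda)-\int_0^1e^{-\theta\lambda}\,d\theta=\frac{e^{-\lambda}}\lambda-\frac1{e^\lambda-1}$$

is smooth at zero and decays exponentially with all its derivatives. Hence $m$ equals $\int_0^1\phi_\theta\,d\theta$ plus a Schwartz function, and

$$\int(1+|z|)^n\big(|m(z)|+|\nabla m(z)|\big)\,dz<\infty\qquad\text{for all }n.\tag{3.3}$$

Let $M$ be convolution with $m_h(z)=h^{-d/2}m(z/\sqrt h)$, and let $K=I-M$. Comparing Fourier multipliers at $\lambda=h|\xi|^2/2$ gives

$$hPK-\int_0^hP_r\,dr=-hM.\tag{3.4}$$

PROPOSITION 2. *Let $b$ be Borel. Let $u^+$ and $(G_r)_{0\le r\le h}$ be Borel functions of polynomial growth, uniformly in $r$, and let $u=Pu^++\int_0^hP_rG_r\,dr$. Put $w=u+hKG_0$, $w^+=u^++hKG_h$ and*

$$R=hPK(G_h-G_0)-\int_0^hP_r(G_r-G_0)\,dr.$$

*Then*

$$Qw^+-w=h(b\cdot\nabla u-G_0)-h^2\,b\cdot\nabla MG_0+R+h\,b\cdot\nabla R+\mathcal TPw^+.\tag{3.5}$$

PROOF. By (3.4), $Pw^+=u-hMG_0+R$, and all three terms are $C^1$. In particular, $Pw^+-w=-hG_0+R$. Insert these two identities into (3.1). $\square$

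For $G_0=b\cdot\nabla u$, the first term in (3.5) vanishes. The second is of size $h^{3/2}$, and it carries all of the error above order one. To state this, let $t_k=kh$ and let $p_k$ be the density of $\bar X_k$, $k\ge1$. For bounded vector fields $a$ and $c$, set

$$B_h(a,c)=h\sum_{k=1}^{N-2}\int p_k\;v_{t_k}\cdot(a\cdot\nabla)Mc\;dx.$$

Here $p_k$ and $v_t$ always belong to the drift $b$.

THEOREM 3. *For every bounded Borel drift $b$ and every $N\ge4$,*

$$\big|\mathbb Ef(\bar X_N)-\mathbb Ef(X_T)+hB_h(b,b)\big|\le Ch,$$

*where $C$ depends only on $d$, $T$ and $\sup|b|$.*

The proof is in Appendix A. The form $B_h(b,b)$ tests a smoothed version of $(b\cdot\nabla)b$, which for a smooth gradient field equals $\nabla|b|^2/2$. The derivative can then be moved onto $p_kv_{t_k}$. Because $m$ is even, this remains possible after smoothing, with no regularity of $b$ (see Lemma 6).

**4. Applications.** Theorem 3 identifies the leading term of the error, so it also yields lower bounds. Proposition 2 can moreover be used in equilibrium. We take these up in turn.

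4.1. *Optimality of the rates.* Let $d\ge2$. For summable nonnegative sequences $(a_j)_{j\ge1}$ and $(a_j')_{j\ge1}$, consider

$$b=g+s,\qquad g(x)=e_1\sum_ja_j\cos(2^jx_1),\qquad s(x)=e_2\sum_ja_j'\sin(2^jx_1).\tag{4.1}$$

Then $\operatorname{curl}g=0$ and $\operatorname{div}s=0$.

THEOREM 4. *For the drift (4.1) and the test function $f(x)=x_2$,*

$$\mathbb Ef(\bar X_N)-\mathbb Ef(X_T)=-\frac{Th}2\sum_ja_ja_j'\,2^j\mu(2^{2j-1}h)+O(h).\tag{4.2}$$

*Consequently, for all $\alpha,\beta\in(0,1)$ with $\alpha+\beta\le1$, there are $g\in\mathcal C^\alpha$, $s\in\mathcal C^\beta$ and $c>0$ for which this error is at least $c\,\varepsilon_{\alpha+\beta}(h)$ in absolute value for all small $h$. If $\alpha=0$ or $\beta=0$, the same holds with an additional factor $\log^{-4}(1/h)$.*

The choice $\alpha=\beta$ shows that Theorem 1(b) is sharp for $0<\alpha\le1/2$, including the logarithm. Order one cannot be exceeded in general, even for smooth drifts [see the expansion in Talay and Tubaro (1990)]. For bounded measurable drifts, the weak order is therefore $1$ when $d=1$ and $1/2$ when $d\ge2$.

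4.2. *The unadjusted Langevin algorithm.* Let $\pi$ be the probability measure proportional to $e^{-U}dx$, where $U=U_0+U_1$. Assume that $U_0$ is strongly convex with Lipschitz gradient and that $U_1$ is Lipschitz. Let $b=-(\nabla U_0+D)/2$, where $D$ is any bounded Borel field equal to $\nabla U_1$ almost everywhere. This drift has linear growth, and (1.2) is the unadjusted Langevin algorithm for $\pi$. The setting includes a Gaussian density multiplied by the exponential of any Lipschitz penalty, convex or not.

THEOREM 5. *There are $h_0>0$ and $C<\infty$ such that, for $h\le h_0$, the chain (1.2) has a unique invariant law $\pi_h$, and*

$$\mathcal W_1(\pi_h,\pi)\le Ch.$$

The bounds known to us for general nonsmooth potentials are of order at most $1/2$ in $h$, and they use convexity or semiconvexity [see Durmus, Majewski and Miasojedow (2019) and Johnston et al. (2025)]. Those papers track the dependence on the dimension, which we do not. The proof, in Appendix C, combines Proposition 2 with the Poisson equation method of Mattingly, Stuart and Tretyakov (2010).

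**5. Conclusion.** Up to $O(h)$, the weak error of the Euler scheme is an explicit expression that is quadratic in the drift (Theorem 3). It is harmless for gradient drifts, however irregular. In general it is governed by the sum of the Hölder exponents of the gradient and divergence-free parts (Theorems 1 and 4). The same cancellation gives first-order bias in equilibrium (Theorem 5).

The argument uses that the noise is additive and that the drift does not depend on time. State-dependent diffusion matrices, and the dependence of the constants on the dimension, are topics for further work.

## APPENDIX A: PROOF OF THEOREM 3

The first two claims are also needed in Appendix C, so we state them with a weight. Let $\rho(x)$ be either $1$ or $1+|x|$, and assume $|b|\le\Lambda\rho$. In both cases $\rho(x+z)\le(1+|z|)\rho(x)$. Constants $C$ depend only on $d$, $\Lambda$ and $T$. For a probability density $p$, a function $\varphi$ and a vector field $v$, define

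$$\Gamma_0(p)=\int\rho^3p,\qquad \Gamma(p)=\int\rho^3(p+|\nabla p|),\qquad [\varphi]=\sup_x\frac{\|\varphi\|_{L^{2d}(x+[0,1]^d)}}{\rho(x)},$$

$$\Theta(p,v)=\Gamma(p)\|v\|_\infty+\big(\Gamma_0(p)\Gamma(p)\big)^{1/2}[\nabla v].$$

We assume that $\Theta=\Theta(p,v)$ is finite.

CLAIM 1. *For every $z\in\mathbb R^d$,*

$$\int\rho^2p\,|\nabla v(\cdot+z)|\le C(1+|z|)\Theta,\qquad \int\rho^2\big(|pv|+|\nabla(pv)|\big)\le C\Theta.$$

On a unit lattice cube $Z$, interpolation and the embedding $W^{1,1}(Z)\subset L^{d/(d-1)}(Z)$ give

$$\|p\|_{L^{2d/(2d-1)}(Z)}\le C\|p\|_{L^1(Z)}^{1/2}\|p\|_{W^{1,1}(Z)}^{1/2}.$$

Apply Hölder's inequality on each cube and sum over the cubes by the Cauchy–Schwarz inequality. This yields $\int\rho^2p|\varphi|\le C(\Gamma_0\Gamma)^{1/2}[\varphi]$. The first bound follows because $[\varphi(\cdot+z)]\le(1+|z|)[\varphi]$. The second follows from the first and the product rule. This proves Claim 1.

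CLAIM 2. *We have*

$$\Big|\int p\;b\cdot\nabla M(b\cdot v)-\int p\;v\cdot(b\cdot\nabla)Mb\Big|\le C\Theta.\tag{A.1}$$

*If $v=\nabla u$ and $|F|\le F_*\rho$ for a constant $F_*$, then*

$$\int p\,|\mathcal TP(u+hKF)|\le Ch^2\big(\Theta+F_*\Gamma_0(p)\big).\tag{A.2}$$

The difference in (A.1) equals

$$\iint p(x)\,\big(b(x)\cdot\nabla m_h(z)\big)\;b(x-z)\cdot\big(v(x-z)-v(x)\big)\,dx\,dz.$$

Use $|v(x-z)-v(x)|\le|z|\int_0^1|\nabla v(x-\theta z)|\,d\theta$ and Claim 1. The result is at most $C\Theta$ times

$$\int|\nabla m_h(z)|\,|z|\,(1+|z|)^2\,dz\le C,\tag{A.3}$$

where the bound is uniform in $h$ by (3.3) and scaling. This proves (A.1).

For (A.2), suppose first that $h|b(x)|^2\le1$. If $|y-x|\le h|b(x)|$, then $|y-x|\le\sqrt h$, and so $\phi_h(\cdot-y)\le C\phi_{2h}(\cdot-x)$. Taylor's formula gives

$$|\mathcal TPu(x)|\le Ch^2\rho(x)^2\,P_{2h}|\nabla v|(x).$$

If instead $h|b(x)|^2>1$, then $|\mathcal TPu(x)|\le2h|b(x)|\|v\|_\infty\le Ch^2\rho(x)^3\|v\|_\infty$. By Claim 1, $\int p|\mathcal TPu|\le Ch^2\Theta$.

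Finally, $|KF|\le CF_*\rho$, and hence $|h\nabla^2PKF|\le CF_*\rho$. Taylor's formula now gives $|\mathcal T(hPKF)|\le Ch^2F_*\rho^3$. This proves Claim 2.

Next we control the densities of the scheme. Write $H(Y)=-\int p\log p$ and $I(Y)=\int|\nabla p|^2/p$ for the entropy and the Fisher information of a random vector $Y$ with density $p$.

CLAIM 3. *Let $Y$ have a bounded density and a finite second moment. Let $Y'=Y+hb(Y)+\sqrt h\,Z$, where $Z$ is an independent standard normal vector. Then*

$$hI(Y')\le4\big(H(Y')-H(Y)\big)+4h\,\mathbb E|b(Y)|^2.$$

Put $Y''=Y+hb(Y)+\sqrt{h/2}\,Z$. All the entropies below are finite. By the chain rule and subadditivity,

$$H(Y)+\tfrac d2\log(\pi eh)=H(Y,Y'')=H(Y''-Y,Y'')\le H(Y''-Y)+H(Y'').$$

Comparison with the density $\phi_{h/2}$ gives

$$H(Y''-Y)\le\tfrac d2\log(\pi h)+h^{-1}\mathbb E|Y''-Y|^2=\tfrac d2\log(\pi eh)+h\,\mathbb E|b(Y)|^2.$$

Thus $H(Y)\le H(Y'')+h\,\mathbb E|b(Y)|^2$.

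The law of $Y'$ is obtained from that of $Y''$ by the heat flow for time $h/2$. Along this flow $dH/dt=I/2$ (de Bruijn's identity), and $I$ is nonincreasing. Hence $H(Y')-H(Y'')\ge hI(Y')/4$. This proves Claim 3.

For the rest of this appendix, $\rho=1$ and $N\ge4$. Put $\Gamma_k=\Gamma(p_k)$ and $\tau_k=T-t_{k+1}$.

CLAIM 4. *We have*

$$h\sum_{k=1}^{N-2}\Big(\Gamma_k+\Gamma_k^{1/2}\tau_k^{-1/2}+\Gamma_k\frac{\sqrt h}{\tau_k}\Big)\le C.$$

Let $D_k$ be the relative entropy of $\bar X_k$ with respect to $x_0+W_{t_k}$. The chain rule for relative entropy gives $0\le D_k\le\Lambda^2t_k/2$. Also,

$$H(\bar X_k)=\frac d2\log(2\pi t_k)+\frac{\mathbb E|\bar X_k-x_0|^2}{2t_k}-D_k.$$

It follows that $|H(\bar X_k)-\frac d2\log t_k|\le C$ for $1\le k\le N$. Sum Claim 3 over a dyadic block and use $\Gamma_k\le1+I(\bar X_k)^{1/2}$. We obtain

$$h\sum_{n<k\le\min(2n,N)}\Gamma_k^2\le C\qquad\text{for all }n\ge1.$$

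The sum of $h\Gamma_k$ over such a block is therefore at most $C\sqrt{nh}$. Since $\Gamma_1\le1+\sqrt{d/h}$, we conclude that

$$h\sum_{k=1}^N\Gamma_k\le C,\qquad h\sum_{N/2<k\le N}\Gamma_k^2\le C.$$

Consequently, $h\sum_k\Gamma_k\theta_k\le C$ for any nonnegative $\theta_k$ that are bounded by $C$ for $k\le N/2$ and satisfy $h\sum_k\theta_k^2\le C$. This applies to $\theta_k=\tau_k^{-1/4}$ and to $\theta_k=\sqrt h/\tau_k$. The inequality $\Gamma_k^{1/2}\tau_k^{-1/2}\le\Gamma_k\tau_k^{-1/4}+\tau_k^{-3/4}$ completes the proof of Claim 4.

CLAIM 5. *Formula (3.2) holds and, for $0\le t<T$,*

$$\|\partial_t^jv_t\|_\infty\le C(T-t)^{-j}\quad(j=0,1,2),\qquad[\nabla v_t]\le C(T-t)^{-1/2}.$$

Let $z$ be complex with $|\arg z|<\pi/4$ and $0<|z|<2T$. The Gaussian kernel defines $P_z$, and in the supremum norm

$$\|P_z\|\le C,\qquad\|\nabla P_z\|\le C|z|^{-1/2},\qquad\|\nabla P_zf\|_\infty\le C,\qquad\|P_zf-f\|_\infty\le C|z|^{1/2}.$$

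Solve

$$V(z)=\nabla P_zf+z\int_0^1\nabla P_{(1-\theta)z}\big(b\cdot V(\theta z)\big)\,d\theta$$

by iteration. The $n$th term of the resulting series is holomorphic in $z$ and bounded by $C^{n+1}|z|^{n/2}(n!)^{-1/2}$. Thus $V$ is holomorphic and $\|V(z)\|_\infty\le C$. The function

$$\Psi(z)=P_zf+z\int_0^1P_{(1-\theta)z}\big(b\cdot V(\theta z)\big)\,d\theta$$

satisfies $\nabla\Psi=V$ and $\|\Psi(z)-f\|_\infty\le C|z|^{1/2}$. For real $\tau\in(0,T]$, Cauchy's estimates on the disc of radius $\tau/2$ about $\tau$ give

$$\|\partial_\tau^jV(\tau)\|_\infty\le C\tau^{-j},\qquad\|\partial_\tau\Psi(\tau)\|_\infty\le C\tau^{-1/2}.$$

By construction, $\partial_\tau\Psi=\frac12\Delta\Psi+b\cdot\nabla\Psi$ in the sense of distributions. Hence $\|\Delta\Psi(\tau)\|_\infty\le C\tau^{-1/2}$. We now use the interior estimate

$$\|\nabla^2\psi\|_{L^q(Z)}\le C_q\big(\|\Delta\psi\|_{L^\infty(Z')}+\|\nabla\psi\|_{L^\infty(Z')}\big),\qquad1<q<\infty,\tag{A.4}$$

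where $Z$ is a unit cube and $Z'$ is its concentric double [see Gilbarg and Trudinger (2001), Theorems 9.9 and 9.11]. It gives $[\nabla V(\tau)]\le C\tau^{-1/2}$.

It also shows that the derivatives $\partial_\tau\Psi$ and $\nabla^2\Psi$ are locally in every $L^q$, $q<\infty$. Itô's formula for such functions [see Krylov (1980), Section 2.10] identifies $u_t$ with $\Psi(T-t)$. Formula (3.2) follows from the definition of $\Psi$ and the semigroup property. This proves Claim 5.

Claims 4 and 5 imply

$$h\sum_{k=1}^{N-2}\big(\Theta(p_k,v_{t_k})+\Theta(p_k,v_{t_{k+1}})\big)\le C.\tag{A.5}$$

We can now prove the theorem. Set $w_k=u_{t_k}+hKG_{t_k}$. Since $\|w_k-u_{t_k}\|_\infty\le Ch$ and $u_T=f$,

$$\mathbb Ef(\bar X_N)-\mathbb Ef(X_T)=\sum_{k=0}^{N-1}\mathbb E\big[(Qw_{k+1}-w_k)(\bar X_k)\big]+O(h).$$

By (3.2) and the bound on $v_t$, each summand is $O(h)$. We may therefore discard $k=0$ and $k=N-1$. For the other indices, Proposition 2 gives

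$$Qw_{k+1}-w_k=-h^2\,b\cdot\nabla M(b\cdot v_{t_k})+\mathcal TPw_{k+1}+h\,b\cdot\nabla R_k+R_k,$$

where $R_k$ is formed from $(G_{t_k+r})_{0\le r\le h}$.

By (A.1) and (A.5), the first term contributes $-hB_h(b,b)+O(h)$ to the sum. By (A.2) and (A.5), the second contributes $O(h)$.

For the third term, Claim 5 gives $\|G_{t_k+r}-G_{t_k}\|_\infty\le Ch/\tau_k$. As $\|\nabla P_r\|\le Cr^{-1/2}$, we have $\|\nabla R_k\|_\infty\le Ch^{3/2}/\tau_k$. The contribution is $O(h^{3/2}\log N)$, which is $O(h)$.

For the last term, write $\dot G=\partial_tG$ and expand $G_{t_k+r}$ in $r$. By Claim 5, uniformly in space,

$$R_k=h^2\Big(PK-\int_0^1\theta P_{\theta h}\,d\theta\Big)\dot G_{t_k}+O(h^3\tau_k^{-2}).$$

The operator in parentheses is convolution with a signed measure $\nu_h$. Its total mass is $1-\mu(0)-\frac12=0$, and $\int|z|\,|\nu_h|(dz)\le C\sqrt h$. Moving the convolution onto $p_k$, we find

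$$\Big|\int p_kR_k\Big|\le Ch^{5/2}\,\Gamma_k\,\tau_k^{-1}+Ch^3\tau_k^{-2}.$$

The first part sums to $O(h)$ by Claim 4. The second sums to at most $Ch\sum_jj^{-2}$. This proves Theorem 3. $\square$

## APPENDIX B: PROOFS OF THEOREMS 1 AND 4

For $p$, $v$ and $\Theta$ as in Appendix A, write

$$\mathfrak b(a,c)=\int p\;v\cdot(a\cdot\nabla)Mc.$$

Constants may now also depend on the exponents and norms in the hypotheses.

LEMMA 6. *The following estimates hold.*

(1) *If $|a|\le\Lambda\rho$ and $\operatorname{curl}a$ is bounded, then $|\mathfrak b(a,a)|\le C\Theta$.*

(2) *If $\rho=1$ and $a$, $c$ and $\operatorname{div}a$ are bounded, then $|\mathfrak b(a,c)|\le C\Theta$.*

(3) *If $\rho=1$, $a\in\mathcal C^\alpha$ and $c\in\mathcal C^\beta$ with $\alpha,\beta\in[0,1)$, then $|\mathfrak b(a,c)|\le Ch^{-1}\varepsilon_{\alpha+\beta}(h)\,\Theta$.*

PROOF. Put $Y=pv$. By Claim 1, $\int\rho^2(|Y|+|\nabla Y|)\le C\Theta$.

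For (1), write

$$\mathfrak b(a,a)=\sum_{i,j}\int Y_j\,a_i\,M(\partial_ia_j-\partial_ja_i)+\iint Y(x)\cdot\nabla m_h(x-y)\;a(x)\cdot a(y)\,dx\,dy.$$

The first term is at most $C\Theta$ in absolute value. In the second, $\nabla m_h$ is odd and $a(x)\cdot a(y)$ is symmetric in $x$ and $y$. It therefore equals

$$\frac12\iint\big(Y(x)-Y(x-z)\big)\cdot\nabla m_h(z)\;a(x)\cdot a(x-z)\,dx\,dz.$$

Now use

$$|Y(x)-Y(x-z)|\le|z|\int_0^1|\nabla Y(x-\theta z)|\,d\theta,\qquad\rho(x)\rho(x-z)\le(1+|z|)^2\rho(x-\theta z)^2.$$

By (A.3), the double integral is bounded by $C\int\rho^2|\nabla Y|\le C\Theta$.

For (2), integration by parts gives

$$\mathfrak b(a,c)=-\sum_j\int(a\cdot\nabla Y_j+Y_j\operatorname{div}a)\,Mc_j,$$

and $\|Mc\|_\infty\le C$.

For (3), fix $i$ and $j$, and set $\varphi=Y_ja_i$ and $\psi=\partial_iMc_j$. The kernels $\nabla m_h$ and $\nabla\phi_r$ have integral zero, so $\|\nabla Mc\|_\infty\le Ch^{(\beta-1)/2}$ and $\|\nabla P_rc\|_\infty\le Cr^{(\beta-1)/2}$. Hence

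$$\|P_r\psi\|_\infty\le C\max(r,h)^{(\beta-1)/2},\qquad r\ge0.$$

If $\alpha=0$, the case $r=0$ and the bound $\|\varphi\|_1\le C\Theta$ finish the proof.

If $\alpha>0$, then $\|\varphi(\cdot+z)-\varphi\|_1\le C\Theta|z|^\alpha$. Since $\Delta\phi_{r/2}$ has integral zero, $\|\Delta P_{r/2}\varphi\|_1\le C\Theta r^{\alpha/2-1}$. The identity

$$\int\varphi\psi=\int\varphi\,P_1\psi-\frac12\int_0^1\!\!\int(\Delta P_{r/2}\varphi)(P_{r/2}\psi)\,dx\,dr$$

then gives

$$\Big|\int\varphi\psi\Big|\le C\Theta\Big(1+\int_0^1r^{\alpha/2-1}\max(r,h)^{(\beta-1)/2}\,dr\Big)\le Ch^{-1}\varepsilon_{\alpha+\beta}(h)\,\Theta.\qquad\square$$

PROOF OF THEOREM 1. If $N<4$, then $|\bar X_N-X_T|\le2T\sup|b|\le6h\sup|b|$, and there is nothing to prove. Let $N\ge4$. By (A.5), each estimate in Lemma 6 holds for $B_h$ in place of $\mathfrak b$, with $\Theta$ replaced by a constant.

In view of Theorem 3, part (a) follows from (1) or (2), and part (b) follows from (3). For part (c), write

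$$B_h(b,b)=B_h(g,g)+B_h(s,b)+B_h(g,s),\tag{B.1}$$

and apply (1), (2) and (3) to the three terms in that order. $\square$

PROOF OF THEOREM 4. The first two terms of (B.1) are $O(1)$, so the error is $-hB_h(g,s)+O(h)$. The drift does not depend on $x_2$, and hence $v_t\cdot e_2=1$. With $\mu_j=\mu(2^{2j-1}h)$,

$$B_h(g,s)=h\sum_{k=1}^{N-2}\sum_{i,j}a_ia_j'\,2^j\mu_j\int p_k\cos(2^ix_1)\cos(2^jx_1)\,dx.$$

The series converges absolutely because $2^j\mu_j\le Ch^{-1/2}$.

The product of the cosines is $\frac12\mathbf 1_{\{i=j\}}$ plus at most two cosines of frequency at least $2^{j-1}$. Since $|\int p_k\cos(nx_1)\,dx|\le\Gamma_k/n$, the integral equals $\frac12\mathbf 1_{\{i=j\}}+O(2^{-j}\Gamma_k)$. By Claim 4,

$$B_h(g,s)=\frac{T-2h}2\sum_ja_ja_j'\,2^j\mu_j+O(1).$$

The last sum is $O(h^{-1/2})$, so $T-2h$ may be replaced by $T$. This proves (4.2).

All terms of the sum are nonnegative, and $\mu_j$ is bounded below when $4^jh\le1$. The sum is therefore at least $c\sum_{4^jh\le1}a_ja_j'2^j$.

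For $\alpha,\beta\in(0,1)$, take $a_j=2^{-j\alpha}$ and $a_j'=2^{-j\beta}$. The series in (4.1) are then Weierstrass functions in $\mathcal C^\alpha$ and $\mathcal C^\beta$. When $\alpha+\beta\le1$, the sum is at least $ch^{-1}\varepsilon_{\alpha+\beta}(h)$. This tends to infinity, so it dominates the remainder in (4.2).

If an exponent is zero, take $j^{-2}$ for the corresponding sequence and keep only the largest $j$ with $4^jh\le1$. $\square$

## APPENDIX C: PROOF OF THEOREM 5

Take $\rho(x)=1+|x|$. Constants now depend on $U_0$, $U_1$ and $\sup|D|$, but not on $h$. There are $\kappa,\Lambda>0$ such that $|b|\le\Lambda\rho$ and

$$(b(x)-b(y))\cdot(x-y)\le2\Lambda|x-y|-\kappa|x-y|^2.\tag{C.1}$$

*Step* 1: *the invariant law.* Since $\nabla U_0$ is Lipschitz and strongly monotone and $D$ is bounded, we have $|x+hb(x)|\le(1-ch)|x|+Ch$ for small $h$. By convexity and the Gaussian moments, it follows that

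$$Q(|\cdot|^6)(x)\le(1-c'h)|x|^6+Ch.$$

The transition density is bounded below on bounded sets. The Foster–Lyapunov criterion [see Meyn and Tweedie (2009)] gives a unique invariant law $\pi_h$, and $\int|x|^6\,d\pi_h\le C$.

Its density $p$ is a mixture of Gaussian densities. Claim 3, with $Y$ distributed according to $\pi_h$, gives $I(Y)\le4\int|b|^2d\pi_h\le C$. By the Cauchy–Schwarz inequality,

$$\Gamma_0(p)\le\Gamma(p)\le C.\tag{C.2}$$

*Step* 2: *the Poisson equation.* Let $|\nabla f|\le1$ and $f(0)=0$. We construct a function $\chi$ such that

$$\tfrac12\Delta\chi+b\cdot\nabla\chi=\pi(f)-f\quad\text{a.e.},\qquad\|\nabla\chi\|_\infty+[\nabla^2\chi]\le C.\tag{C.3}$$

First replace $U$ by a mollification $U^\epsilon$, with drift $b^\epsilon=-\nabla U^\epsilon/2$, semigroup $S^\epsilon_t$ and invariant law $\pi^\epsilon$. The drift $b^\epsilon$ is Lipschitz and satisfies (C.1).

We use the reflection coupling of Lindvall and Rogers (1986), in the manner of Eberle (2016). Until the two copies meet, their distance satisfies $dr_t\le(2\Lambda-\kappa r_t)\,dt+2\,d\widetilde W_t$ for a scalar Brownian motion $\widetilde W$. Let $\Phi(r)=\Lambda r-\kappa r^2/4$, and define $\psi$ by

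$$\psi(0)=0,\qquad\psi'(r)=\tfrac12e^{-\Phi(r)}\int_r^\infty y\,e^{\Phi(y)}\,dy.$$

Then $\psi'$ is positive and bounded, and $2\psi''+(2\Lambda-\kappa r)\psi'=-r$. Itô's formula gives $\mathbb E\int_0^\infty r_t\,dt\le\psi(r_0)\le Cr_0$. Therefore

$$\chi^\epsilon=\int_0^\infty\big(S_t^\epsilon f-\pi^\epsilon(f)\big)\,dt$$

is well defined, is $C$-Lipschitz and solves the mollified equation.

In particular, $|\Delta\chi^\epsilon|\le C\rho$, so (A.4) gives $[\nabla^2\chi^\epsilon]\le C$. Along a subsequence, $\chi^\epsilon-\chi^\epsilon(0)$ converges in $C^1$ on compact sets. Also, $b^\epsilon\to b$ in $L^1_{\rm loc}$ and $\pi^\epsilon(f)\to\pi(f)$. The limit $\chi$ satisfies (C.3).

*Step* 3: *the bias.* Put $F=b\cdot\nabla\chi+f-\pi(f)$. Then $|F|\le C\rho$ and $F=-\Delta\chi/2$ almost everywhere, so $\chi=P\chi+\int_0^hP_rF\,dr$.

Apply Proposition 2 with $u^+=u=\chi$ and $G_r=F$. Here $R=0$ and $w^+=w=\chi+hKF$. We obtain

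$$Qw-w=h\big(\pi(f)-f\big)-h^2\,b\cdot\nabla M(b\cdot\nabla\chi)-h^2\,b\cdot M\nabla f+\mathcal TPw.$$

Integrate against $\pi_h$. The left-hand side gives zero by invariance, and $\Theta(p,\nabla\chi)\le C$ by (C.2) and (C.3).

Since $\operatorname{curl}b=0$, estimate (A.1) and Lemma 6(1) show that the second term on the right integrates to $O(h^2)$. The third does so because $M\nabla f$ is bounded, and the fourth by (A.2). Hence $|\pi_h(f)-\pi(f)|\le Ch$, uniformly in $f$. $\square$

## REFERENCES

Alfonsi, A., Jourdain, B. and Kohatsu-Higa, A. (2014). Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme. *Ann. Appl. Probab.* **24**.

Bencheikh, O. and Jourdain, B. (2022). Convergence in total variation of the Euler–Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. *SIAM J. Numer. Anal.* **60**.

Butkovsky, O., Dareiotis, K. and Gerencsér, M. (2021). Approximation of SDEs: A stochastic sewing approach. *Probab. Theory Related Fields* **181**.

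Dareiotis, K., Gerencsér, M. and Lê, K. (2023). Quantifying a convergence theorem of Gyöngy and Krylov. *Ann. Appl. Probab.* **33**.

DiPerna, R. J. and Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* **98**.

Durmus, A., Majewski, S. and Miasojedow, B. (2019). Analysis of Langevin Monte Carlo via convex optimization. *J. Mach. Learn. Res.* **20**.

Eberle, A. (2016). Reflection couplings and contraction rates for diffusions. *Probab. Theory Related Fields* **166**.

Ellinger, S., Müller-Gronbach, T. and Yaroslavtseva, L. (2025). On optimal error rates for strong approximation of SDEs with a Hölder continuous drift coefficient. Preprint.

Fitoussi, M. and Menozzi, S. (2025). Weak error on the densities for the Euler scheme of stable additive SDEs with Hölder drift. *Stochastic Process. Appl.*

Gilbarg, D. and Trudinger, N. S. (2001). *Elliptic Partial Differential Equations of Second Order*. Springer.

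Holland, T. (2024). On the weak rate of convergence for the Euler–Maruyama scheme with Hölder drift. *Stochastic Process. Appl.* **174**.

Johnston, T., Lytras, I., Makras, N. and Sabanis, S. (2025). The performance of the unadjusted Langevin algorithm without smoothness assumptions. Preprint.

Kohatsu-Higa, A., Lejay, A. and Yasuda, K. (2017). Weak rate of convergence of the Euler–Maruyama scheme for stochastic differential equations with non-regular drift. *J. Comput. Appl. Math.* **326**.

Krylov, N. V. (1980). *Controlled Diffusion Processes*. Springer.

Lindvall, T. and Rogers, L. C. G. (1986). Coupling of multidimensional diffusions by reflection. *Ann. Probab.* **14**.

Mattingly, J. C., Stuart, A. M. and Tretyakov, M. V. (2010). Convergence of numerical time-averaging and stationary measures via Poisson equations. *SIAM J. Numer. Anal.* **48**.

Meyn, S. and Tweedie, R. L. (2009). *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge Univ. Press.

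Mijatović, A. and Schneider, P. (2010). Globally optimal parameter estimates for nonlinear diffusions. *Ann. Statist.* **38**.

Mikulevičius, R. and Platen, E. (1991). Rate of convergence of the Euler approximation for diffusion processes. *Math. Nachr.* **151**.

Papanicolaou, G. C., Stroock, D. and Varadhan, S. R. S. (1977). Martingale approach to some limit theorems. In *Papers from the Duke Turbulence Conference*. Duke Univ.

Talay, D. and Tubaro, L. (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. *Stochastic Anal. Appl.* **8**.

Veretennikov, A. Yu. (1981). On strong solutions and explicit formulas for solutions of stochastic integral equations. *Math. USSR-Sb.* **39**.
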